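# On positivity without complete positivity for quadratic master equations of several oscillators

Claude

*Autonomous unpublished manuscript*

A sufficient positivity condition is derived for non-autonomous master equations that are quadratic in the coordinates and momenta of $N$ oscillators. The condition covers all initial states, Gaussian or not, and it does not imply complete positivity. For every $N\ge2$ it yields positive Gaussian maps that are indecomposable. For three oscillators it yields a master equation that keeps every state positive at all times, although its propagator violates complete positivity at arbitrarily long times.

## Introduction

Damped oscillators are commonly described by the standard quantum Brownian equation [1] or by its non-autonomous relatives [2]. For $N$ oscillators, and with $\hbar=1$, these belong to the class

$$\frac{d\rho}{dt}=-\frac i2\sum_{j,l}b_{jl}(t)[R_jR_l,\rho]-\sum_{j,l}k_{jl}(t)\{R_j,\rho,R_l\}. \tag{1}$$

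Here $R=(q_1,p_1,\dots,q_N,p_N)$ and $\{A,\rho,B\}=BA^\dagger\rho+\rho BA^\dagger-2A^\dagger\rho B$. The matrix $b$ is real symmetric, $k$ is Hermitian, and both are continuous in $t$. Since $k$ need not be positive, neither need $\rho(t)$.

For $N=1$, Tameshtit [3] solved Eq. (1) in operator form and deduced sufficient positivity conditions from Lindblad's theorem [4]. These conditions say that the propagator is completely positive, and their $N$-oscillator form is well known [5]. The question taken up here is whether positivity can be guaranteed when they fail.

Much is known if only Gaussian initial states are admitted. Giedke and Cirac [6] characterized the Gaussian maps that keep such states positive, and deferred the relation of this property to ordinary positivity. De Palma, Mari, Giovannetti and Holevo [7] found a normal form for one oscillator, and remarked that positivity on all states is hard to express through the parameters of the map (see also [8,9]). Gaussian states do not decide the matter, as the non-Gaussian examples of Filippov and Ziman [10] show. For arbitrary initial states, these works supply only necessary conditions. We know of no Gaussian map that has been proved positive without being completely positive, or completely copositive (that is, completely positive after a transposition).

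Below we prove a sufficient condition that reaches such maps. The maps on its boundary include ones that are indecomposable, meaning that they are not even sums of a completely positive and a completely copositive map. No argument based on Lindblad's theorem and transposition can therefore establish their positivity.

In finite dimensions, non-trivial positive tensor products have been obtained by perturbing a map that is positive with a margin to spare [11]. Here there is no margin, and the perturbation is a backward diffusion, which is unbounded. The proof instead descends from large to small scales in phase space, and it occupies the three appendices.

*Exact solutions for N oscillators*

Write $[R_j,R_l]=i\Omega_{jl}$, where $\Omega$ is a direct sum of copies of $\Omega_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. In terms of $\chi(\xi)=\mathrm{Tr}\,\rho e^{i\xi\cdot R}$, the propagator of Eq. (1) is the Gaussian map

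$$\Phi_{X,Y}:\quad\chi(\xi)\mapsto\chi(X^T\xi)\,e^{-\xi^TY\xi/4}, \tag{2}$$

where $X(0)=1$, $Y(0)=0$ and

$$\dot X=\mathcal AX,\qquad \dot Y=\mathcal AY+Y\mathcal A^T+4\Omega^T(\mathrm{Re}\,k)\Omega,\qquad \mathcal A=\Omega(b-2\,\mathrm{Im}\,k). \tag{3}$$

We allow any real invertible $X$ and real symmetric $Y$ in Eq. (2). Propagators have $\det X>0$. A map is called positive if it sends every density operator to a positive operator. When $Y\ge0$, Parseval's formula shows that $\Phi_{X,Y}$ is bounded in the Hilbert–Schmidt norm.

The conditions below involve the Hermitian matrix $W=X^{-1}(Y+i\Omega)X^{-T}$. For a propagator, Eq. (3) relates it to the coefficients:

$$W(t)=i\Omega+4\int_0^tX^{-1}\Omega^Tk^T\Omega X^{-T}\,dt'. \tag{4}$$

The map (2) is completely positive if and only if [5]

$$W\ge i\Omega, \tag{5}$$

and hence completely copositive if and only if $W\ge-i\Omega$.

*Uniform friction*

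We first identify the cases in which condition (5) cannot be improved. The argument is a small extension of Refs. [6,7].

Suppose that $\Phi_{X,Y}$ is positive, and let $w\in\mathbb C^{2N}$. A Gaussian state of covariance matrix $V$ is sent to one of covariance matrix $XVX^T+Y$, so that $w^\dagger(XVX^T+Y)w\ge|w^\dagger\Omega w|$. For any $v$, the infimum of $v^\dagger Vv$ over covariance matrices is $|v^\dagger\Omega v|$ [6]. Hence $w^\dagger Yw\ge|w^\dagger\Omega w|-|w^\dagger X\Omega X^Tw|$, and real $w$ give $Y\ge0$.

The adjoint map is also positive, and it is a positive multiple of $\Phi_{X^{-1},\,X^{-1}YX^{-T}}$. Applying the last inequality to it, with the vector $X^Tw$, reverses the sign of the right-hand side. Thus

$$w^\dagger Yw\ \ge\ \Big|\,|w^\dagger\Omega w|-|w^\dagger X\Omega X^Tw|\,\Big|. \tag{6}$$

If $\mathrm{Im}\,k(t)$ is always proportional to $\Omega$, so that all oscillators feel the same friction, then $X\Omega X^T$ is a positive multiple of $\Omega$. Inequality (6) then coincides with (5). This includes every equation with $N=1$, so the sufficient condition (47) of Ref. [3] is also necessary. Anything new must come from several oscillators with non-uniform friction.

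*Positivity conditions*

<u>Theorem 1</u>

For each $N$ there is a number $\nu_N\in(0,1)$ with the following properties. Put

$$G(d)=\sqrt{(1-|d|)^2+4\nu_N^2|d|}. \tag{7}$$

(a) The map $\Phi_{X,Y}$ is positive whenever there are a real symplectic matrix $S$ and non-zero real numbers $d_1,\dots,d_N$ such that

$$W\ \ge\ S\Big[\bigoplus_{j=1}^N\big(G(d_j)1+i\,d_j\Omega_1\big)\Big]S^T. \tag{8}$$

(b) If equality holds in (8) and the $d_j$ are not all of one sign, then $\Phi_{X,Y}$ is indecomposable. In particular, it is neither completely positive nor completely copositive.

The content of the theorem lies in the strict inequality $\nu_N<1$. With $\nu_N$ replaced by 1, condition (8) would give $W\ge SS^T\ge i\Omega$. Adding a small multiple of the identity to $Y$ in part (b) gives a non-empty open set of pairs $(X,Y)$ that are positive and violate both $W\ge i\Omega$ and $W\ge-i\Omega$.

<u>Proof</u>

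Let $I=\{j:d_j>0\}$, $J=\{j:d_j<0\}$ and $\tau_j=1/|d_j|$. Consider the product map $\Phi_0=\Phi_{X_0,Y_0}$ with

$$X_0=\bigoplus_j\sqrt{\tau_j}\,\mathrm{diag}(1,\mathrm{sgn}\,d_j),\qquad Y_0=\bigoplus_jG(\tau_j)1. \tag{9}$$

It applies a noisy attenuator or amplifier to each oscillator and then transposes the oscillators in $J$. Since $G(\tau)/\tau=G(1/\tau)$, its matrix $W$ is the square bracket in (8).

Put $X_1=XSX_0^{-1}$ and $Y_1=Y-X_1Y_0X_1^T$. Then

$$\Phi_{X,Y}=\Phi_{X_1,Y_1}\circ\Phi_0\circ\Phi_{S^{-1},0}.$$

The last factor is unitary. Inequality (8) reads $Y_1+i\Omega\ge iX_1\Omega X_1^T$, so the first factor is completely positive, and it is unitary in the case of equality. It is therefore enough to prove both parts for $\Phi_0$.

Let $|\alpha)=e^{\alpha\cdot a^\dagger}|0\rangle$ be the unnormalized coherent states [12]. The dot product is bilinear, and we write $\hat\beta=(\beta_I,\bar\beta_J)$. Equation (2) gives

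$$(\beta|\,\Phi_0\big(|\alpha)(\alpha|\big)\,|\beta)=\prod_j\frac1{n_j}\exp\Big[|\alpha_j|^2+|\beta_j|^2-\frac{|\sqrt{\tau_j}\alpha_j-\hat\beta_j|^2}{n_j}\Big], \tag{10}$$

where $2n_j=1+\tau_j+G(\tau_j)$. The numbers $n_j-\tau_j$ and $n_j-1$ are positive, and their product is $\nu_N^2\tau_j$. After each $\alpha_j$ and $\beta_j$ is rescaled by a positive constant, expression (10) is therefore a positive multiple of

$$E(\alpha,\beta)=\exp\Big[|\alpha|^2+|\beta|^2+\frac2{\nu_N}\mathrm{Re}\,\bar\alpha\cdot\hat\beta\Big]. \tag{11}$$

(a) The vectors $f(a^\dagger)|0\rangle=f(\partial_\alpha)|\alpha)\big|_{\alpha=0}$, with $f$ a polynomial, are dense. Write $\bar f(z)=\overline{f(\bar z)}$. Then $\Phi_0$ is positive provided that

$$f(\partial_\alpha)\bar f(\partial_{\bar\alpha})\,g(\partial_\beta)\bar g(\partial_{\bar\beta})\,E\,\Big|_{\alpha=\beta=0}\ \ge\ 0 \tag{12}$$

for all polynomials $f$ and $g$. This is Theorem 2 of Appendix 3, where $\nu_N$ is chosen.

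(b) A decomposition of $\Phi_0$ would give $E=E_1+E_2$ with $E_1,E_2\ge0$. The completely positive part has the form $E_1=\sum_m|(\beta|V_m|\alpha)|^2$, which is subharmonic on complex lines in the variables $(\alpha,\bar\beta)$. Likewise, $E_2$ is subharmonic on complex lines in $(\alpha,\beta)$.

Through any point, draw the line $\alpha_j\to\alpha_j+\zeta$, $\hat\beta_j\to\hat\beta_j-\zeta$, with $\zeta\in\mathbb C$. Because $\nu_N<1$, $E$ tends to zero along it as $|\zeta|\to\infty$. For $j\in J$ the line is complex in $(\alpha,\bar\beta)$, and the maximum principle gives $E_1=0$. For $j\in I$ the line is complex in $(\alpha,\beta)$, and $E_2=0$. This contradicts $E>0$ and completes the proof. (A related rigidity of entangled Gaussian states is studied in Ref. [13].)

*Example: Three oscillators with an antisymmetric friction matrix*

Consider the member of the class (1) given by

$$\frac{d\rho}{dt}=-\frac{\dot\nu}{2}\sum_{j=1}^6\{R_j,\rho,R_j\}-\frac{i\dot\varphi}{2}\Big([q_2,p_3\rho+\rho p_3]-[q_3,p_2\rho+\rho p_2]\Big), \tag{13}$$

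with $\nu(0)=\varphi(0)=0$. Its propagator has $Y=2\nu(t)1$, while $X=X_\varphi$ rotates the $(p_2,p_3)$ plane through $\varphi(t)$ and fixes the other coordinates.

We have $\|\Omega-X_\varphi\Omega X_\varphi^T\|=2|\sin(\varphi/2)|$ and $\|\Omega+X_\varphi\Omega X_\varphi^T\|=2$. The propagator is thus completely copositive only for $\nu\ge1$, and completely positive if and only if

$$\nu\ge|\sin(\varphi/2)|. \tag{14}$$

The pair $(X_\pi,2\nu_31)$ is the map (9) with $d=(1,-1,-1)$. Following it by the completely positive map with $X=X_{\varphi-\pi}$ and $Y\ge2|\cos(\varphi/2)|1$, we find that the propagator is also positive when

$$\nu\ge\nu_3+|\cos(\varphi/2)|. \tag{15}$$

Put $\epsilon=(1-\nu_3)/2$. Let $\nu(t)$ first increase to $\sqrt{1-\epsilon^2}$ while $\varphi=0$. Thereafter hold $\nu$ fixed and let $\varphi$ grow without bound.

Whenever $|\cos(\varphi/2)|\ge\epsilon$, condition (14) holds. Whenever $|\cos(\varphi/2)|<\epsilon$, condition (14) fails, but (15) holds because $\sqrt{1-\epsilon^2}\ge1-\epsilon=\nu_3+\epsilon$. Every initial state therefore stays positive for all $t\ge0$. Yet during an interval of every revolution, the propagator is neither completely positive nor completely copositive.

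*Discussion*

Complete positivity is the exact positivity criterion for one oscillator and for uniform friction. The example shows that it is not the exact criterion for the class (1).

Theorem 1 can also be read as a statement about entanglement. An attenuator or amplifier of gain $\tau$ and isotropic noise is entanglement breaking only if $Y\ge(1+\tau)1$ [14], whereas $G(\tau)<1+\tau$. So none of the $N$ channels in Eq. (9) is entanglement breaking, but together they send every state to one with positive partial transpose across every bipartition.

For two equal channels, Filippov and Ziman [10] showed that entanglement survives when the noise is below $\sqrt{1+\tau^2}$ in our units. Their witness detects a negative partial transpose, so $\nu_N\ge1/\sqrt2$ for $N\ge2$. Theorem 1 bounds this threshold from the other side.

The dependence of $\nu_N$ on $N$ cannot be removed, by an argument from Ref. [11]. Replace $\nu_N$ in (11) by a fixed $\nu<1$, take $|I|=|J|=m$, and restrict $f$ and $g$ to degree at most one in each variable. Inequality (12) then says that $\varrho^{\otimes m}\otimes(\varrho^\Gamma)^{\otimes m}$ is non-negative on the product vectors $f\otimes g$. Here $\Gamma$ denotes partial transposition, and $\varrho$ is the unnormalized two-qubit state with diagonal $(1,1,1,1+\nu^{-2})$ and $\varrho_{00,11}=\varrho_{11,00}=1/\nu$.

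This state is entangled, hence distillable [15]. As $m\to\infty$, local filters therefore bring $\varrho^{\otimes m}$ arbitrarily close to a Bell state. If (12) held for all $m$, partial transposition would be a positive map on two qubits, which it is not. Thus $\nu_N\to1$.

The proof below gives a constant $\nu_N$ that is extremely close to 1, and we have not determined the best one. A necessary and sufficient condition for general $N$ remains open. So does the existence of a positive but not completely positive propagator for $N=2$ that is not completely copositive, since the maps of part (b) then have $\det X<0$.

*Appendix 1*

Throughout the appendices, $I\cup J$ is a partition of $\{1,\dots,N\}$, $\hat z=(z_I,\bar z_J)$, and $C$ denotes constants that depend only on $N$. For an entire function $F$ of any number of variables, put $\|F\|_c=\sup_Z|F(Z)|e^{-c|Z|^2}$, and let $\mathcal E_c$ be the space on which this norm is finite. A matrix is called *split* if it is complex symmetric and of the form $A_I\oplus A_J$.

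The lemma in this appendix says that if a product $f(z)g(\hat z)$ is small, then both factors are small on a smaller ball, once a Gaussian has been moved from one to the other.

<u>Lemma 1</u>

There are constants $C_1\ge1$ and $\vartheta_0\in(0,1/2)$, depending only on $N$, with the following property. Let $\ell>0$, $B\ge0$ and $0<\vartheta\le\vartheta_0$. Suppose that $\|f\|_1,\|g\|_1\le e^{\ell^2}$ and that $|f(z)g(\hat z)|\le e^B$ for $|z|\le\ell$.

Then there is a real polynomial $\Pi(z)=c_0+\mathrm{Re}(\lambda\cdot z+z\cdot Az)$, with $A$ split, $\|A\|\le C_1$ and $|\lambda|\le C_1\ell$, such that for all $z\in\mathbb C^N$

$$\max\{\log|f(z)|-\Pi(z),\ \log|g(\hat z)|+\Pi(z)\}\le B+C_1\vartheta^3\ell^2+C_1(|z|-\vartheta\ell)_+^2. \tag{16}$$

<u>Proof</u>

Put $u=\log|f(z)|$ and $v=\log|g(\hat z)|$. These functions are plurisubharmonic in $z$ and in $\hat z$ respectively, so both are subharmonic on $\mathbb R^{2N}$. On the ball $|z|\le\ell$ they are at most $2\ell^2$. The continuous subharmonic functions $\max(u,-2\ell^2)$ and $\max(v,-2\ell^2)$ therefore still have sum at most $B$ there.

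Let $H$ be the Poisson integral of the first of these over the sphere $|z|=\ell$. On the ball,

$$u\le H,\qquad v\le B-H,\qquad |H|\le2\ell^2.$$

Interior estimates for harmonic functions give $H=H_0+H_1+H_2+O(|z|^3/\ell)$ on the ball, where $H_j$ is harmonic, homogeneous of degree $j$, and bounded by $C\ell^{2-j}|z|^j$. Write

$$H_2=\mathrm{Re}\,z\cdot Az+Q(z),\qquad Q(z)=z^\dagger Mz+\mathrm{Re}\,z_I\cdot Dz_J,$$

with $A$ split and $M$ Hermitian. The polynomial $\Pi_0=H_0+H_1+\mathrm{Re}\,z\cdot Az$ is pluriharmonic both in $z$ and in $\hat z$. On the ball we have

$$u-\Pi_0\le Q+C|z|^3/\ell,\qquad v+\Pi_0\le B-Q+C|z|^3/\ell. \tag{17}$$

Outside the ball, $u,v\le2|z|^2$ and $|\Pi_0|\le C|z|^2$. Hence for all $z$,

$$u-\Pi_0\le C|z|^2,\qquad v+\Pi_0\le B+C|z|^2. \tag{18}$$

It remains to dispose of $Q$. Let $\hat M$ be the matrix of the Hermitian part of $Q$ in the coordinates $\hat z$. Since $Q$ is harmonic, $M$ and $\hat M$ are traceless. The numbers $m=-\lambda_{\min}(M)$ and $\hat m=\lambda_{\max}(\hat M)$ therefore lie in $[0,C]$, and $\|M\|\le Nm$, $\|\hat M\|\le N\hat m$. The off-diagonal block of $\hat M$ determines $D$. It follows that

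$$|Q(z)|\le C_0(m+\hat m)|z|^2,$$

with $C_0$ depending only on $N$.

Put $r=2\vartheta\ell$ and $t=\sqrt{2C_0}\,r$, and choose $\vartheta_0$ so that $r+t\le\ell$. Let $|z|\le r$, and let $e$ be a unit eigenvector of $M$ with eigenvalue $-m$. The mean of $Q$ over the circle $z+te^{i\phi}e$ is $Q(z)-mt^2$. The sub-mean-value inequality and (17) give

$$u(z)-\Pi_0(z)\le C_0(\hat m-m)r^2+C\vartheta^3\ell^2.$$

The same argument in the coordinates $\hat z$, with an eigenvector of $\hat M$ for $\hat m$, gives

$$v(z)+\Pi_0(z)\le B-C_0(\hat m-m)r^2+C\vartheta^3\ell^2.$$

Thus $\Pi=\Pi_0+C_0(\hat m-m)r^2$ satisfies (16) for $|z|\le r$. For $|z|\ge r$ we have $r\le|z|\le2(|z|-\vartheta\ell)$, and (16) follows from (18).

*Appendix 2*

Here we introduce a density $K_\sigma$ whose weighted integral will be the left-hand side of (12). Fix the constants

$$C_2=C_1+3,\quad\gamma=C_2+8,\quad P=16\gamma,\quad\vartheta=\min\Big(\vartheta_0,\frac1{100PC_2}\Big),\quad\eta=\frac{\vartheta^3}{15}. \tag{19}$$

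They depend only on $N$. A further parameter $0<h\le1/(2P)$ will be chosen last.

An entire function on $\mathbb C^{4N}$ is called *admissible* if it has the form

$$\sigma(z,z',w,w')=f(z)\bar f(z')\,g(w_I,w'_J)\,\bar g(w'_I,w_J). \tag{20}$$

In that case $\|\sigma\|_c=\|f\|_c^2\|g\|_c^2$. For any $\sigma$ we write $\sigma[s,s',r,r']=\sigma(s+r,s'+r',s-r,s'-r')$.

Let $\xi$ and $\omega$ be independent random vectors in $\mathbb C^N$, each with density $\pi^{-N}e^{-|\cdot|^2}$. For $\sigma\in\mathcal E_\gamma$ and $x=(a,y)\in\mathbb C^{2N}$, define

$$K_\sigma(x)=e^{-P|y|^2}\,\mathbb E\,\sigma\Big[a+\frac{\xi}{\sqrt P},\ \bar a+\frac{\bar\xi}{\sqrt P},\ h(P\bar y+\sqrt P\,\omega),\ h(Py-\sqrt P\,\bar\omega)\Big]. \tag{21}$$

For admissible $\sigma$, complex conjugation amounts to $\omega\to-\omega$, so $K_\sigma$ is real. For an exponential $\sigma=e^{\mu\cdot s+\mu'\cdot s'+\lambda\cdot r+\lambda'\cdot r'}$ we find

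$$K_\sigma(a,y)=\exp\big[\mu\cdot a+\mu'\cdot\bar a+\mu\cdot\mu'/P-P(h\lambda-y)\cdot(h\lambda'-\bar y)\big]. \tag{22}$$

Linear identities need only be checked on exponentials. Differentiation in the parameters extends them to polynomials. By Cauchy's inequality, the homogeneous part of degree $n$ of $\sigma\in\mathcal E_c$ obeys $\|\sigma_n\|_{c'}\le(c/c')^{n/2}\|\sigma\|_c$ for $c'>c$. The Taylor series thus converges in $\mathcal E_{c'}$. An identity whose two sides are continuous on some $\mathcal E_{c'}$ with $c'>c$ therefore extends to $\mathcal E_c$.

<u>Lemma 2</u>

For $\sigma\in\mathcal E_\gamma$,

$$|K_\sigma(a,y)|\le4^N\|\sigma\|_\gamma\,e^{P(|a|^2-|y|^2)/2}. \tag{23}$$

If $\sigma\in\mathcal E_1$ is admissible, then

$$K_\sigma(0,y)\ge-2\cdot4^NhP\,\|\sigma\|_\gamma, \tag{24}$$

and, for every integer $n\ge0$,

$$|f(a)g(\hat a)|^2\le C\,10^n\Big[\int|K_\sigma(a,y)|e^{-P|y|^2}dy+(hP)^{2n+2}\|\sigma\|_\gamma e^{P|a|^2/2}\Big]. \tag{25}$$

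<u>Proof</u>

Allow $h$ to be complex, with $|h|\le1/P$. The argument $Z=(z,z',w,w')$ of $\sigma$ in (21) satisfies

$$\gamma|Z|^2\le\tfrac12P|a|^2+\tfrac12|\xi|^2+\tfrac14P|y|^2+\tfrac14|\omega|^2,$$

which gives (23). The function $K_\sigma$ is holomorphic in $h$ on this disc. At $h=0$ it is non-negative for admissible $\sigma$, because $\sigma[\zeta,\bar\zeta,0,0]=|f(\zeta)g(\hat\zeta)|^2$. The Schwarz lemma now gives (24).

For (25), put

$$F(\delta)=\mathbb E\,\sigma\big[a+\xi/\sqrt P,\ \bar a+\bar\xi/\sqrt P,\ \sqrt\delta\,\omega,\ -\sqrt\delta\,\bar\omega\big].$$

This is even in $\sqrt\delta$. It is therefore holomorphic in $\delta$ for $|\delta|<1/P$, where it is bounded by $F_*=4^N\|\sigma\|_\gamma e^{P|a|^2/2}$. A check on exponentials shows that, for $\tau>0$,

$$F\Big(\frac{h^2P\tau}{P+\tau}\Big)=\Big(\frac{P+\tau}\pi\Big)^N\int K_\sigma(a,y)e^{-\tau|y|^2}dy. \tag{26}$$

Taking $P\le\tau\le3P$ bounds $|F|$ on the interval $[h^2P/2,\,3h^2P/4]$ by $C\int|K_\sigma|e^{-P|y|^2}dy$. On this interval, $F$ differs from its Taylor polynomial of degree $n$ by at most $2F_*(hP)^{2n+2}$.

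A polynomial of degree $n$ that is bounded by 1 on $[-1,1]$ is bounded at the point $-5$ by $(5+\sqrt{24})^n\le10^n$ [16]. The affine map of our interval onto $[-1,1]$ sends $\delta=0$ to $-5$. Hence $F(0)$ is at most the right-hand side of (25). Finally, $|f(\zeta)g(\hat\zeta)|^2$ is subharmonic, since its logarithm is. Its value at $a$ is thus at most its Gaussian average $F(0)$. This completes the proof.

We next need the symmetries of $K_\sigma$. Let $c\in\mathbb C^N$, and let $\sigma$ lie in $\mathcal E_{\gamma'}$ for some $\gamma'<\gamma$. Equation (22) gives the following table.

| Operation on $\sigma$ | New function $K$ |
|---|---|
| $s\to s+c,\ \ s'\to s'+\bar c$ | $K_\sigma(a+c,y)$ |
| multiplication by $e^{-c\cdot r-\bar c\cdot r'}$ | $K_\sigma(a,y+hc)$ |
| multiplication by $e^{c\cdot s+\bar c\cdot s'}$ | $e^{2\mathrm{Re}\,c\cdot a+c\cdot\bar c/P}K_\sigma(a+\bar c/P,y)$ |
| $r\to r+hc,\ \ r'\to r'+h\bar c$ | $e^{2\mathrm{Re}\,c\cdot y+c\cdot\bar c/P}K_\sigma(a,y+\bar c/P)$ |

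Table (1)

Each operation either translates $f$ and $g$ or multiplies them by exponentials of linear functions, so each preserves admissibility.

There is also a rotation. For a split matrix $A$, put $L=(1+h^2\bar AA)^{1/2}$, so that $L^T=\bar L$ and $L\bar A=\bar A\bar L$. Takagi's factorization gives $2\bar A=TT^T$ with $\|T\|^2=2\|A\|$. With $\mathbf n$ a standard Gaussian vector in $\mathbb R^N$, define

$$(\mathcal T_Af)(z)=(\det L)^{1/2}\,e^{z\cdot Az/4}\;\mathbb E\,f(Lz+hT\mathbf n). \tag{27}$$

<u>Lemma 3</u>

Let $A$ be split with $\|A\|\le4C_1$, let $h$ be sufficiently small in terms of $N$, and let $\sigma\in\mathcal E_2$. Form $\tilde\sigma$ by applying $\mathcal T_A,\mathcal T_{\bar A},\mathcal T_{-A},\mathcal T_{-\bar A}$ in the variables $z,z',w,w'$ respectively. Then

$$K_{\tilde\sigma}(Ux)=K_\sigma(x),\qquad U=\begin{pmatrix}L^{-1}&-h\bar A\bar L^{-1}\\ hAL^{-1}&\bar L^{-1}\end{pmatrix}, \tag{28}$$

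and $U$ is unitary. If $\sigma$ is admissible, then so is $\tilde\sigma$, with factors $\mathcal T_Af$ and $\mathcal T_{-\hat A}\,g$, where $\hat A=A_I\oplus\bar A_J$.

<u>Proof</u>

Unitarity follows from $A^\dagger=\bar A$. The statement about admissibility follows from (20), because $\mathcal T_A$ acts separately on the variables in $I$ and in $J$.

For small $h$, the map $\sigma\mapsto\tilde\sigma$ is bounded from $\mathcal E_3$ to $\mathcal E_{C_1+4}\subset\mathcal E_\gamma$. It is therefore enough to check (28) on exponentials. By analyticity in the parameters we may take $\lambda'=\bar\lambda$. Then

$$K_\sigma(x)=(P/\pi)^N\int e^{-P|(\zeta,h\lambda)-x|^2}\,e^{\mu\cdot\zeta+\mu'\cdot\bar\zeta}\,d\zeta .$$

Equation (27) gives

$$\tilde\sigma=(\det L)^2\exp\big[\mu\cdot(Ls+h^2\bar A\lambda)+\mu'\cdot(\bar Ls'+h^2A\bar\lambda)+(As+\bar L\lambda)\cdot r+(\bar As'+L\bar\lambda)\cdot r'\big].$$

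Averaging over $\omega$ first, we obtain

$$K_{\tilde\sigma}(Ux)=(P/\pi)^N(\det L)^2\int e^{-P|(\tilde\zeta,\,hA\tilde\zeta+h\bar L\lambda)-Ux|^2}\,e^{\mu\cdot\zeta+\mu'\cdot\bar\zeta}\,d\tilde\zeta,$$

where $\zeta=L\tilde\zeta+h^2\bar A\lambda$. Now $d\zeta=(\det L)^2d\tilde\zeta$ and $U(\zeta,h\lambda)=(\tilde\zeta,\,hA\tilde\zeta+h\bar L\lambda)$. Since $U$ is unitary, the two integrals agree.

*Appendix 3*

The next lemma says that the negative part of $K_\sigma$ is small compared with nearby values of $|K_\sigma|$, uniformly in $f$ and $g$. Its proof removes a quadratic polynomial at each of a decreasing sequence of scales, a device borrowed from elliptic regularity theory [17]. The number of scales is unbounded. This does no harm, because each removal changes $K_\sigma$ only by a rigid motion.

<u>Lemma 4</u>

For every $\theta>0$ there is an $h_0>0$, depending only on $N$ and $\theta$, such that for $0<h\le h_0$ and every admissible $\sigma\in\mathcal E_1$,

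$$K_\sigma(0)\ge-\theta\int|K_\sigma(x)|e^{-\eta|x|^2}dx. \tag{29}$$

<u>Proof</u>

Suppose that (29) fails for some $\sigma_*$, and write $K_*=K_{\sigma_*}$. After multiplying $\sigma_*$ by a positive constant, we have

$$K_*(0)<-\theta,\qquad\int|K_*(x)|e^{-\eta|x|^2}dx=1. \tag{30}$$

Call a scale $\ell>0$ *attainable* if there exist

- an admissible $\sigma$ with $\|f\|_1,\|g\|_1\le e^{\ell^2}$,
- a marked point $x_0=(0,y_0)$, and
- an isometry $\mathcal R$ of $\mathbb C^{2N}$ with $\mathcal Rx_0=0$,

such that

$$|K_\sigma(x)-K_*(\mathcal Rx)|\le e^{-\ell^2}\qquad\text{for }|x-x_0|\le5\ell. \tag{31}$$

Every sufficiently large scale is attainable, with $\sigma=\sigma_*$. Put $\kappa=\vartheta/(5\sqrt{2P})$. We show that if $\ell\ge\ell_0$ is attainable, then so is $\kappa\ell$. Here $\ell_0\ge1$ is large in terms of $N$ and $\theta$ only, and in particular $e^{-\kappa^2\ell_0^2}\le\theta/2$. In steps i) to iii), $h$ need only be small in terms of $N$.

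i) *The product $fg$ is small.* By (23), (30) and (31),

$$\theta/2\le|K_\sigma(x_0)|\le4^Ne^{4\ell^2-P|y_0|^2/2}.$$

Hence $|y_0|\le\ell$. Let $|a|\le2\ell$. If $|y|\ge3\ell$, then $|K_\sigma(a,y)|\le4^N$ by (23). If $|y|\le3\ell$, then $(a,y)$ lies in the ball of (31). Using (30), we obtain

$$\int_{|a|\le2\ell}\int|K_\sigma(a,y)|e^{-P|y|^2}dy\,da\le e^{25\eta\ell^2}+C\ell^{2N}.$$

Take $n=\lfloor\eta\ell^2\rfloor$ in (25), and take $h$ so small that $(hP)^{2\eta}\le e^{-4-2P}$. The second term in the bracket of (25) is then at most 1 for $|a|\le2\ell$, and so

$$\int_{|a|\le2\ell}|f(a)g(\hat a)|^2da\le C\ell^{2N}e^{28\eta\ell^2}.$$

The sub-mean-value inequality on unit balls gives

$$|f(z)g(\hat z)|\le e^{15\eta\ell^2}=e^{\vartheta^3\ell^2}\qquad\text{for }|z|\le\ell.$$

Lemma 1 thus applies with $B=\vartheta^3\ell^2$, and it supplies $c_0$, $\lambda$ and $A$.

ii) *Removal of the Gaussian.* We perform three operations, each of which changes $K_\sigma$ by an isometry of its argument.

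First, replace $f$ by $f_1=e^{-c_0-\lambda\cdot z}f$ and $g$ by $g_1=e^{c_0+\hat\lambda\cdot z}g$. Both lie in $\mathcal E_2$. This is the second operation of Table (1) with $c=2\lambda$. It moves the marked point to $(0,y_1)$, where $y_1=y_0-2h\lambda$ and $|y_1|\le2\ell$.

Second, apply Lemma 3 with the matrix $-4A$. The marked point moves to $U(0,y_1)=(a_1,y_2)$, where $|a_1|\le Ch\ell$.

Third, apply the first operation of Table (1) with $c=a_1$. The marked point becomes $(0,y_2)$.

The resulting admissible function $\tilde\sigma$ satisfies (31) with the new marked point and a new isometry. Its first factor is

$$\tilde f(z)=(\det L)^{1/2}e^{-(z+a_1)\cdot A(z+a_1)}\,\mathbb E\,f_1(z_*),\qquad z_*=L(z+a_1)+hT\mathbf n,$$

where $L$ and $T$ belong to $-4A$. Note that $|z_*-z|\le Ch(|z|+\ell+|\mathbf n|)$.

Let $\psi(z)$ denote the right-hand side of (16). Then $\log|f_1(z)|\le\mathrm{Re}\,z\cdot Az+\psi(z)$, and each of these two terms has gradient at most $2C_1|z|$. The modulus of the random variable that defines $\tilde f(z)$ is therefore at most $\exp[\psi(z)+Ch(|z|^2+\ell^2+|\mathbf n|^2)]$. Averaging gives

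$$\log|\tilde f(z)|\le\psi(z)+Ch(|z|^2+\ell^2).$$

Take $Ch\le\vartheta^3$ and put $\ell_1=\vartheta\ell$. Then, for all $z$,

$$\log|\tilde f(z)|\le C_2\vartheta\ell_1^2+C_2(|z|-\ell_1)_+^2. \tag{32}$$

The same argument, with $-\hat A$ and $\hat a_1$ in place of $A$ and $a_1$, gives (32) for the second factor $\tilde g$.

iii) *Truncation.* Let $f^\flat$ and $g^\flat$ be the Taylor polynomials of $\tilde f$ and $\tilde g$ of degree $\lfloor\ell_1^2\rfloor$, and let $\sigma^\flat$ be the admissible function formed from them. Put $\Lambda=e^{C_2\vartheta\ell_1^2}$.

By (32) and Cauchy's inequality, the homogeneous part of $\tilde f$ of degree $n$ is bounded by $\Lambda(|z|/\ell_1)^n$. For $n\le\ell_1^2$ this is at most $\Lambda e^{|z|^2}$. Since $\ell_1^2=50P(\kappa\ell)^2$, the choice (19) gives $\Lambda\le e^{(\kappa\ell)^2/2}$. Hence, for large $\ell_0$,

$$\|f^\flat\|_1\le(\ell_1^2+1)\Lambda\le e^{(\kappa\ell)^2}. \tag{33}$$

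For $|z|\le\ell_1/e$, the discarded terms sum to at most $2\Lambda e^{-\ell_1^2}$. For $|z|\ge\ell_1/e$, inequalities (32) and (33) give

$$(|\tilde f|+|f^\flat|)e^{-\gamma|z|^2}\le(\ell_1^2+2)\Lambda e^{-8|z|^2}\le(\ell_1^2+2)\Lambda e^{-\ell_1^2}.$$

Thus $\|\tilde f-f^\flat\|_\gamma\le(\ell_1^2+2)\Lambda e^{-\ell_1^2}$. The same bounds hold for $g^\flat$, and so

$$\|\tilde\sigma-\sigma^\flat\|_\gamma\le4(\ell_1^2+2)^4\Lambda^4e^{-\ell_1^2}.$$

Within distance $5\kappa\ell$ of the marked point we have $P|a|^2/2\le\ell_1^2/4$. Also $\Lambda^4\le e^{\ell_1^2/4}$. On that ball, (23) therefore gives

$$|K_{\tilde\sigma}-K_{\sigma^\flat}|\le4^{N+1}(\ell_1^2+2)^4e^{-\ell_1^2/2}.$$

For large $\ell_0$, the sum of this error and $e^{-\ell^2}$ is at most $e^{-(\kappa\ell)^2}$. Together with (33), this shows that $\kappa\ell$ is attainable.

iv) *The last scale.* After finitely many repetitions we reach an attainable $\ell\in[\kappa\ell_0,\ell_0)$. By (30) and (31), the corresponding $\sigma$ has $K_\sigma(x_0)<-\theta/2$. On the other hand, (24) gives

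$$K_\sigma(x_0)\ge-2\cdot4^NhP\,e^{4\ell_0^2}.$$

Since $\ell_0$ does not depend on $h$ or on $\sigma_*$, these inequalities are incompatible once $h$ is small in terms of $N$ and $\theta$. This proves the lemma.

<u>Theorem 2</u>

For each $N$ there is a $\nu_N\in(0,1)$ such that inequality (12) holds for every partition $I\cup J$ and all polynomials $f$ and $g$.

<u>Proof</u>

Take $\theta=\frac12(\eta/2\pi)^{2N}$, and fix an $h$ for which Lemma 4 holds. Form $\sigma$ from $f$ and $g$ by Eq. (20), and put

$$\mathcal K(x)=K_\sigma(x)e^{-\eta|x|^2/2}.$$

This function is integrable, because $K_\sigma$ is a polynomial times $e^{-P|y|^2}$.

The operations of Table (1), together with positive scalar factors, can translate $K_\sigma$ arbitrarily and multiply it by the exponential of any real affine function. For each $x_1$, the function

$$x\mapsto K_\sigma(x+x_1)\exp\big[-\eta|x_1|^2/2-\eta\,\mathrm{Re}\,\bar x_1\cdot x\big]$$

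is therefore the transform (21) of an admissible function in $\mathcal E_1$. Applying Lemma 4 to it gives

$$\mathcal K(x_1)\ge-\theta\int|\mathcal K(x+x_1)|e^{-\eta|x|^2/2}dx.$$

Integration over $x_1$ shows that the negative part of $\mathcal K$ has integral at most $\frac12\int|\mathcal K|$. Hence

$$\int K_\sigma(x)e^{-\eta|x|^2/2}dx\ge0. \tag{34}$$

It remains to identify this linear functional of $\sigma$. By (22), its value on an exponential is a fixed positive multiple of

$$\exp\big[\mu\cdot\mu'/\eta_0-h^2\eta_0\,\lambda\cdot\lambda'\big],\qquad\frac1{\eta_0}=\frac1P+\frac2\eta. \tag{35}$$

The left-hand side of (12) is $\sigma(\partial_\alpha,\partial_{\bar\alpha},\partial_{\hat\beta},\partial_{\bar{\hat\beta}})E$ evaluated at the origin. This too is a linear functional of $\sigma$, and its generating function is $E$. In the variables $\mu=\alpha+\hat\beta$ and $\lambda=\alpha-\hat\beta$, with primes in place of complex conjugates,

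$$E=\exp\Big[\frac{(1+\nu_N)\,\mu\cdot\mu'-(1-\nu_N)\,\lambda\cdot\lambda'}{2\nu_N}\Big]. \tag{36}$$

Expressions (35) and (36) differ only by a common real rescaling of all variables, provided that

$$\nu_N=\frac{1-h^2\eta_0^2}{1+h^2\eta_0^2}.$$

This number lies in $(0,1)$, since $0<h\eta_0<hP\le1/2$. The rescaling maps the admissible polynomials onto themselves, so (12) follows from (34). This completes the proof.
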